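\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\U}{{\mathcal U}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\M}{{\mathbf M}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spfl}{sf}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Higher spectral flow and an isoperimetric inequality]{Higher spectral flow and a sharp isoperimetric inequality for the unitary group}
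\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least Hilbert--Schmidt area of a closed surface of unitaries with given Wess--Zumino invariant, and thereby the exact barrier to spectral flow in degree three. One consequence is an optimal inequality between the Hall conductivity and the longitudinal conductivity of a two-dimensional lattice Hamiltonian.
\end{abstract}

\maketitle

\section*{Introduction}

The spectral flow of a loop of selfadjoint operators $D$ is the winding number of the unitaries $U=e^{\pi i(\chi(D)+1)}$, where $\chi$ is a normalizing function. Wahl \cite{wa} obtained general integral formulas from this description; see also \cite{blp} and the recent \cite{aclr}. For families with several parameters the winding number is only the first component of a class in $K^1$, which underlies higher spectral flow \cite{dz}. On a closed oriented $3$-manifold $X$ the next component is the integer
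$$\spfl_3(D)=\frac{1}{24\pi^2}\int_X\Tr (U^{-1}dU)^3 \ .$$
Up to sign it is the Dixmier--Douady invariant of the index gerbe \cite{cmm}\cite{lo}. If $X=S^1\times\Sigma$ for a closed surface $\Sigma$, it counts how often the Wess--Zumino invariant $\xi(U_t)\in\R/\Z$ of the slice $U_t$ \cite{wi} winds around the circle. So $\xi$ plays the role of a reduced eta invariant.

The integral formula bounds $\spfl_3$ by the three-dimensional volume of the whole family. It does not say how large a single slice must be. We answer this question exactly. Measure area in the norm $|Y|^2=\frac12\Tr Y^*Y$. Then every closed oriented surface of unitaries satisfies
\begin{equation}\tag{$*$}\label{main}
\Area(U)\ \ge\ 4\pi\sin^2\theta \qquad\mbox{if}\qquad \xi(U)\equiv\frac{\theta-\sin\theta\cos\theta}{\pi}\ \bmod \Z \ .
\end{equation}
There is no condition on the genus, on the dimension of the Hilbert space, or on the ordinary spectral flow along loops in the surface. The bound is attained for every $\theta$, and we determine the extremal cycles in $U(N)$. It follows that a loop of families with $\spfl_3\neq0$ has a slice of area at least $4\pi$, whatever normalizing function is used.

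For the Cayley transform of a lattice Hamiltonian, $\xi$ is the Hall conductivity modulo integers, and the area is dominated by the longitudinal conductivity. Then \eqref{main} says that the pair of conductivities always lies on or above a cycloid. In particular the longitudinal conductivity is at least $e^2/\pi h$ whenever the Hall conductivity is halfway between two quantized values.

Two cases of \eqref{main} are classical. For maps into $SU(2)$ it is the isoperimetric inequality on the three-sphere. For $U=1-2P$, with $P$ a family of projections, it follows from Wirtinger's inequality, known in physics as the bound of the Chern number by the quantum metric \cite{ro}. The constant $4\pi$ also appears in the quantization of the energy of harmonic two-spheres in $U(N)$ \cite{uh}\cite{va}.

Our strategy is to minimize area under a volume constraint and then to apply an inequality of Willmore type. It is due to Almgren \cite{al} and Kleiner \cite{kl}. The closest earlier work known to us is that of Schulze \cite{sc}, who carried it out for surfaces of any codimension in Cartan--Hadamard manifolds, using the monotonicity argument of Simon \cite{si}. Curvature comparison does not give the sharp result in $U(N)$, since there are closed geodesics of winding number one and length $\sqrt2\,\pi<2\pi$. The new ingredient that replaces it is the matrix inequality in Lemma \ref{point}.

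\section{Derivation of the inequality}

Let $H$ be a separable Hilbert space and let $l^p(H)$ denote the Schatten ideals. We give $l^2(H)$ the real scalar product $\langle Y,Y'\rangle=\frac12\re\Tr Y^*Y'$. Let $\U_2(H)$ and $\U_K(H)$ be the groups of unitaries $U$ for which $U-1$ is Hilbert--Schmidt and compact, respectively. An orthonormal basis gives inclusions $U(N)\subset\U_2(H)$. We always take $N\ge2$. The induced metric is bi-invariant, and $SU(2)$ is the unit three-sphere.

The bi-invariant closed form $\Omega=\frac1{24\pi^2}\Tr(U^{-1}dU)^3$ is given by
$$\Omega(UY_1,UY_2,UY_3)=\frac1{8\pi^2}\Tr Y_1[Y_2,Y_3] \ .$$
On $SU(2)$ it is the volume form divided by $2\pi^2$. As $U(N)$ is diffeomorphic to $S^1\times SU(N)$, we have $H_2(U(N),\Z)=0$, and $H_3(U(N),\Z)$ is generated by $SU(2)$. So every $2$-cycle in $U(N)$ bounds, and $\Omega$ has integer periods.

Both facts carry over to $\U_2(H)$. Let $P_N$ be the projection onto the span of the first $N$ basis vectors. The map $\rho(V)=V(V^*V)^{-1/2}$ is a smooth retraction of the invertible elements of $1+l^2(H)$ onto $\U_2(H)$. If $\phi$ is a $C^1$-map from a compact manifold or a simplex to $\U_2(H)$, then
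\begin{equation}\label{approx}
\phi_N=\rho\bigl(1+P_N(\phi-1)P_N\bigr)
\end{equation}
is defined for large $N$, takes values in $U(N)$ and converges to $\phi$ in $C^1$. It is homotopic to $\phi$ through $\rho((1-r)\phi+r\phi_N)$. Hence every $2$-cycle of class $C^1$ in $\U_2(H)$ bounds, and every period of $\Omega$ is a limit of integers.

\begin{ddd}
Let $\Sigma$ be a closed oriented surface, not necessarily connected, and let $U:\Sigma\to\U_2(H)$ be $C^1$. We set
$$\Area(U)=\int_\Sigma\sqrt{\det\langle\partial_aU,\partial_bU\rangle}\ dx_1dx_2\ ,\qquad \xi(U)=\int_S\Omega\ \in\R/\Z \ ,$$
where $S$ is any integral $3$-chain of class $C^1$ with boundary $U_*[\Sigma]$.
\end{ddd}

Both quantities are invariant under left translation. They are therefore also defined for maps into a coset $U_0\,\U_2(H)$, with $U_0$ any unitary.

The function $v(\theta)=(\theta-\sin\theta\cos\theta)/\pi$ maps $[0,\pi]$ bijectively onto $[0,1]$. Define $I:\R/\Z\to[0,4\pi]$ by
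$$I(v(\theta))=4\pi\sin^2\theta \ .$$
The function $I$ is even and continuous, with $I(0)=0$ and $I(\frac12)=4\pi$. Away from $0$ it is smooth, and
\begin{equation}\label{Iprime}
I'(v(\theta))=4\pi^2\cot\theta \ .
\end{equation}
A round sphere of radius $\theta$ in $SU(2)$ has area $4\pi\sin^2\theta$ and encloses the volume $2\pi^2v(\theta)$. So it satisfies $\Area=I(\xi)$.

We begin with a pointwise statement about the function
$$f(g)=|g-1|^2=\Tr(1-\re g)$$
on $U(N)$. Let $g\ne1$ and let $e_1=g\,iy_1$, $e_2=g\,iy_2$ be orthonormal tangent vectors. Thus $y_1,y_2$ are selfadjoint with $\Tr y_ay_b=2\delta_{ab}$. For $t\in\R$ put
$$L_t(g,y_1,y_2)=\sum_{a=1}^2\Hess(\log f)(e_a,e_a)-4\pi^2t\,\Omega(\nabla\log f,e_1,e_2)+1+t^2 \ .$$

\begin{lem}\label{point}
We have $L_t(g,y_1,y_2)\ge0$.
\end{lem}

\begin{proof}
Let $c=1-\re g$ and $s=\im g$. Differentiation along the geodesic $r\mapsto ge^{iry}$ gives
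$$df(g\,iy)=\Tr sy\ ,\qquad \Hess f(g\,iy,g\,iy)=\Tr(1-c)y^2\ ,\qquad \nabla f=g\,2is \ .$$
Put $z=y_1+iy_2$. Then
\begin{equation}\label{iso}
\Tr z^*z=4\ ,\qquad \Tr z^2=0 \ .
\end{equation}
Moreover $y_1^2+y_2^2=\frac12(zz^*+z^*z)$ and
$$4\pi^2\,\Omega(\nabla f,e_1,e_2)=-i\Tr s[y_1,y_2]=\tfrac12\Tr s(zz^*-z^*z) \ .$$
Choose an orthonormal basis in which $g=\diag(e^{i\alpha_j})$ with $\alpha_j\in(-\pi,\pi]$. Then $c$ and $s$ have the entries $c_j=1-\cos\alpha_j$ and $s_j=\sin\alpha_j$, and $f=\sum c_j$. Set
$$\kappa=\frac{(1+t^2)f}4\ ,\qquad\mu=1-\kappa\ ,\qquad w_{jk}=1+\kappa-\frac{c_j+c_k}2-\frac t2(s_j-s_k) \ .$$
Let $\zeta=(z_{jj})\in\C^N$, with the standard norm $\|\zeta\|$. Since $(1+t^2)f=\kappa\sum|z_{jk}|^2$, the formulas above give
\begin{equation}\label{fL}
fL_t=\sum_{j\ne k}w_{jk}|z_{jk}|^2+Q(\zeta)-\mu\|\zeta\|^2 \ ,
\end{equation}
where
$$Q(\zeta)=\sum_j(2-c_j)|\zeta_j|^2-\frac1f\Bigl|\sum_js_j\zeta_j\Bigr|^2 \ .$$

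\emph{The off-diagonal terms.} Fix $j\ne k$. Let $\varphi=c_j+c_k\le\min(f,4)$, and let $m=\frac12(w_{jk}+w_{kj})=1+\kappa-\frac\varphi2$. Then
\begin{equation}\label{m}
m+\mu=2-\frac\varphi2\ge0\ ,\qquad m-\mu=2\kappa-\frac\varphi2\ge\frac{t^2\varphi}2 \ .
\end{equation}
From $s_j^2=c_j(2-c_j)$ and the Cauchy--Schwarz inequality we get
\begin{equation}\label{cs}
(s_j-s_k)^2\le\varphi(4-\varphi) \ .
\end{equation}
Hence $m\ge0$ and
\begin{equation}\label{ww}
w_{jk}w_{kj}=\mu^2+(m+\mu)(m-\mu)-\frac{t^2}4(s_j-s_k)^2\ge\mu^2 \ .
\end{equation}
In particular $w_{jk},w_{kj}\ge0$.

\emph{The diagonal terms.} Let $d=\diag(\sqrt2\cos\frac{\alpha_j}2)$, and let $n$ be the real unit vector with entries $n_j=\sqrt{2/f}\,\sin\frac{\alpha_j}2$. Then $d_j^2=2-c_j$, $fn_j^2=c_j$ and $s_j=\sqrt f\,d_jn_j$. So $Q$ is the form of the real non-negative matrix $d\Pi d$, where $\Pi$ is the orthogonal projection onto $n^\perp$. This matrix has the same eigenvalues as $\Pi d^2\Pi$, counted with multiplicity.

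If $x\perp n$ is a real unit vector, then $\sum n_jx_j=0$ and $\sum|n_jx_j|\le1$. Hence $|n_jx_j|\le\frac12$ for all $j$, and
\begin{equation}\label{half}
\sum_jc_jx_j^2=f\sum_j(n_jx_j)^2\le\frac f2 \ .
\end{equation}
Thus one eigenvalue of $Q$ is zero, and all the others are at least $2-\frac f2\ge2\mu$.

\emph{Conclusion.} If $\mu\le0$, every term in \eqref{fL} is non-negative. If $\mu>0$, the kernel of $Q$ is spanned by a real unit vector $b$. Write $\zeta=\zeta_0b+\zeta'$ with $\zeta'\perp b$. Then \eqref{fL} becomes
\begin{equation}\label{three}
\begin{split}
fL_t={}&\bigl(Q(\zeta')-2\mu\|\zeta'\|^2\bigr)+\sum_{j<k}\bigl(w_{jk}|z_{jk}|^2+w_{kj}|z_{kj}|^2-2\mu|z_{jk}z_{kj}|\bigr)\\
&+\mu\Bigl(\|\zeta'\|^2+2\sum_{j<k}|z_{jk}z_{kj}|-|\zeta_0|^2\Bigr) \ .
\end{split}
\end{equation}
The first term is non-negative by the eigenvalue bound, and the second by \eqref{ww}. The third is non-negative because, by \eqref{iso},
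$$0=\Tr z^2=\zeta_0^2+\sum_j(\zeta_j')^2+2\sum_{j<k}z_{jk}z_{kj} \ . \qedhere$$
\end{proof}

We will minimize among integral currents. For an integral $2$-current $T$ we denote by $\M(T)$ its mass, by $\|T\|$ its mass measure and by $\Theta\ge1$ its multiplicity. At $\|T\|$-almost every point $g$ we let $e_a=g\,iy_a$, $a=1,2$, be an oriented orthonormal basis of the tangent plane, and we write $\dv_TY=\sum_a\langle\nabla_{e_a}Y,e_a\rangle$ for a vector field $Y$. The following facts hold in any closed Riemannian manifold \cite{ff}\cite[Ch.~4]{fe}.
\begin{itemize}
\item Integral currents compute integral homology.
\item (Compactness.) A sequence of integral cycles of bounded mass has a subsequence $(T_j)$ with $T_j-T=\partial S_j$, where $T$ is an integral cycle, the $S_j$ are integral currents, $\M(S_j)\to0$ and $\M(T)\le\liminf\M(T_j)$.
\item (Constancy.) If, inside an open set, an integral $2$-cycle is supported on a connected, oriented, properly embedded smooth surface, then it is there an integer multiple of that surface.
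\end{itemize}
By the first fact, $\xi(T)=S(\Omega)\in\R/\Z$ with $\partial S=T$ is well defined for every integral $2$-cycle $T$ in $U(N)$.

\begin{lem}\label{mono}
Let $t\in\R$, and let $T\ne0$ be an integral $2$-cycle in $U(N)$ such that
\begin{equation}\label{el}
\int\bigl(\dv_TY-4\pi^2t\,\Omega(Y,e_1,e_2)\bigr)\,d\|T\|=0
\end{equation}
for all smooth vector fields $Y$ on $U(N)$. Then for $\|T\|$-almost every $p$
$$(1+t^2)\,\M(T)=4\pi\Theta(p)+\int L_t(p^{-1}g,y_1,y_2)\,d\|T\|(g)\ \ge\ 4\pi \ .$$
\end{lem}

\begin{proof}
At almost every $p$ the measure $\|T\|$ has an approximate tangent plane of multiplicity $\Theta(p)$, and $p$ is a Lebesgue point of the field of tangent planes. Fix such a point. After a left translation we have $p=1$.

Let $\eta$ be smooth and non-decreasing, with $\eta=0$ near $0$ and $\eta=1$ on $[1,\infty)$. Inserting $Y=\eta(f/\ve)\nabla\log f$ into \eqref{el} gives
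$$(1+t^2)\int\eta(f/\ve)\,d\|T\|=\int\eta(f/\ve)L_t\,d\|T\|+\frac1\ve\int\eta'(f/\ve)\frac{|\nabla^Tf|^2}f\,d\|T\| \ ,$$
where $\nabla^Tf$ is the component of $\nabla f$ tangent to $T$. As $\ve\downarrow0$, monotone convergence applies to the first two integrals, by Lemma \ref{point}.

The function $f$ is the squared Euclidean distance from $1$ in $M_N(\C)$, so $\nabla^Tf$ is the tangential component of $2(g-1)$. Substituting $x=(g-1)/\sqrt\ve$ and using the choice of $p$, we see that the last term converges to
$$\Theta(p)\int_{\R^2}4\eta'(|x|^2)\,dx=4\pi\Theta(p) \ . \qedhere$$
\end{proof}

For a two-dimensional subspace $V\subset\C^N$ we regard $SU(V)$ as a subgroup of $U(N)$ acting trivially on $V^\perp$.

\begin{prop}\label{findim}
Every integral $2$-cycle $T$ in $U(N)$ satisfies
$$\M(T)\ge I(\xi(T)) \ .$$
If $T\ne0$, equality holds if and only if $T$ is a round sphere of multiplicity one in a coset $g\,SU(V)$.
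\end{prop}

\begin{proof}
Let $F(T)=\M(T)-I(\xi(T))$, and suppose that $\inf F<0$. Along a minimizing sequence the mass is eventually below $4\pi$. Compactness gives a subsequence with a limit $T$. Since $\Omega$ is bounded, $\xi$ converges to $\xi(T)$ along it. So $T$ minimizes $F$. From $F(T)<0$ we get $\xi(T)=v(\theta)$ with $0<\theta<\pi$, and in particular $T\neq0$.

Let $\Phi_r$ be the flow of a vector field $Y$. The first variation formula and the homotopy formula give
\begin{align*}
\frac d{dr}\Big|_{r=0}\M(\Phi_{r*}T)&=\int\dv_TY\,d\|T\|\ ,\\
\frac d{dr}\Big|_{r=0}\xi(\Phi_{r*}T)&=\int\Omega(Y,e_1,e_2)\,d\|T\| \ .
\end{align*}
By \eqref{Iprime}, the minimizer satisfies \eqref{el} with $t=\cot\theta$. Lemma \ref{mono} now yields $\M(T)\ge4\pi\sin^2\theta$, that is, $F(T)\ge0$. This contradiction proves the inequality.

We have already seen that round spheres give equality. Conversely, let $T\ne0$ and $F(T)=0$. Then $T$ is a minimizer with $\xi(T)=v(\theta)$, $0<\theta<\pi$. So Lemma \ref{mono} applies with $t=\cot\theta$, and its integral term vanishes. By Fubini's theorem and continuity in $p$, almost every $g$ has the property that
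\begin{equation}\label{eq}
L_t(p^{-1}g,y_1,y_2)=0\qquad\mbox{for all }p\in\supp T\setminus\{g\} \ .
\end{equation}
Fix such a $g$. Let $P$ be the real span of $y_1,y_2$, and let $B=\{p:|p-g|<2\sin\theta\}$. We claim that there is a two-dimensional subspace $V$ with
\begin{equation}\label{claim}
iP\subset\mathfrak{su}(V)\ ,\qquad \supp T\cap B\subset g\,SU(V) \ .
\end{equation}

Let $p\in\supp T\cap B$ with $p\ne g$, and apply the proof of Lemma \ref{point} to $q=p^{-1}g$. Here $\mu>0$ and $f<4$, and all three terms in \eqref{three} vanish. This has two consequences.
\begin{itemize}
\item[(a)] If $z_{jk}\ne0$ for some $j\ne k$, then \eqref{ww} is an equality. By \eqref{m}, this gives $c_j+c_k=f$. If $t\ne0$, then \eqref{cs} is an equality too, so $\alpha_j=-\alpha_k$.
\item[(b)] If $\zeta'\ne0$, then $t=0$ and \eqref{half} is an equality for some $x$. This forces $n$ to have exactly two non-zero entries, so $q-1$ has rank two.
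\end{itemize}
By \eqref{iso}, at least one of these cases occurs. So $q-1$ has rank at most two. Note also that $b$ is proportional to $(\tan\frac{\alpha_j}2)_j$, unless some $\alpha_j=\pi$, in which case $b$ is a coordinate vector.

If $t\ne0$, then $\zeta'=0$, and (a) shows that $q\in SU(V)$ and $iP\subset\mathfrak{su}(V)$, where $V$ is the range of $q-1$. As $V$ is determined by $P$, it does not depend on $p$. This proves \eqref{claim} for $t\neq0$.

Let $t=0$. The vanishing of the second term in \eqref{three} gives $|z_{jk}|=|z_{kj}|$. The third then gives $|\zeta_0|^2=\frac12\Tr z^*z$, which means that $\diag(b)\in P$. So near $g$ the support of $T$ lies in the surface
$$\Sigma_g=\{g(1-iy)(1+iy)^{-1}:y\in P\} \ ,$$
and by constancy it equals $\Sigma_g$ there. The second fundamental form of $\Sigma_g$ vanishes at $g$, because $(1-iy)(1+iy)^{-1}=e^{-2iy}+O(|y|^3)$. The same argument applies at almost every nearby point. Hence $\supp T$ is totally geodesic near $g$, and $iP$ is a Lie triple system.

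If $P$ were abelian, we could take it to be diagonal, and by (b) all its non-zero elements would have rank two. This is impossible for a plane of diagonal matrices. So $iP$ generates a copy of $\mathfrak{su}(2)$. A non-zero $y\in P$ then has symmetric spectrum, and hence rank exactly two. Let $V$ be its range. By (a), $P$ preserves $V$ and acts diagonally on $V^\perp$. As $\mathfrak{su}(2)$ is simple, this gives $iP\subset\mathfrak{su}(V)$. Now, for any $p\neq g$ in $\supp T\cap B$, the matrix $\diag(b)\in P$ is traceless. So $b$ is not a coordinate vector, and $p\in\Sigma_g\subset g\,SU(V)$. This proves \eqref{claim} for $t=0$.

Finally regard $g\,SU(V)$ as the unit sphere in $\R^4$, with $f=2-2\langle g,p\rangle$. As a function of $g$ it satisfies $\Hess f=(2-f)\langle\cdot,\cdot\rangle$ and $|\nabla f|^2=f(4-f)$. Hence
$$L_t=(\partial_\nu\log f-t)^2 \ ,$$
where $\nu$ is the suitably oriented unit normal to $e_1,e_2$. So \eqref{eq} reads
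$$\langle p,\ g\cos\theta-\nu\sin\theta\rangle=\cos\theta \ .$$
This is a round sphere of radius $\theta$, and $B$ contains all of it except one point. By constancy, $T$ is a non-zero multiple of this sphere in $B$. Since $\M(T)=4\pi\sin^2\theta$, the multiple is $\pm1$ and $T$ has no mass outside $B$.
\end{proof}

\begin{theorem}\label{thm}
Let $\Sigma$ be a closed oriented surface and let $U$ be a $C^1$-map from $\Sigma$ to $\U_2(H)$, or to one of its cosets. Let $\theta\in[0,\pi]$ be such that $\xi(U)\equiv(\theta-\sin\theta\cos\theta)/\pi$ modulo $\Z$. Then
$$\Area(U)\ge4\pi\sin^2\theta \ .$$
If $\dim H\geq 2$, the bound is attained for every $\theta$.
\end{theorem}

\begin{proof}
We may assume that $U$ takes values in $\U_2(H)$. Apply \eqref{approx} to $U$ and to a chain that it bounds. Then $\Area(U_N)\to\Area(U)$ and $\xi(U_N)\to\xi(U)$. The integral cycle $U_{N*}[\Sigma]$ has mass at most $\Area(U_N)$. So $\Area(U_N)\ge I(\xi(U_N))$ by Proposition \ref{findim}, and we pass to the limit. Round spheres in $SU(2)$ give equality.
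\end{proof}

We return to operators. Let $X$ be a closed connected oriented $3$-manifold. Let $(D_x)_{x\in X}$ be selfadjoint operators whose resolvents are compact and norm continuous in $x$. Let $\chi$ be a normalizing function as in \cite{wa}. We only use that $\chi$ is continuous and real with $\chi(\pm\infty)=\pm1$. Then
$$U=e^{\pi i(\chi(D)+1)}:X\to\U_K(H)$$
is continuous, and its homotopy class does not depend on $\chi$. The choice $\chi=\frac2\pi\arctan$ gives the Cayley transform $(D-i)(D+i)^{-1}$.

The inclusion of $\varinjlim U(N)$ into $\U_K(H)$ is a homotopy equivalence \cite{pa}. So we may define $\spfl_3(D)=\int_XW^*\Omega\in\Z$, where $W:X\to U(N)$ is any smooth map homotopic to $U$.

\begin{cor}\label{barrier}
Assume that $x\mapsto U_x-U_{x_0}$ lies in $C^1(X,l^2(H))$ for some $x_0$. Then
$$\spfl_3(D)=\frac1{24\pi^2}\int_X\Tr(U^{-1}dU)^3 \ .$$
If this number is not zero, then for every smooth map $\tau:X\to S^1$ with finitely many critical points
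$$\sup_{r\ {\rm regular}}\Area\bigl(U|_{\tau^{-1}(r)}\bigr)\ge4\pi \ .$$
\end{cor}

\begin{proof}
As $\U_K(H)$ is connected, $U$ is homotopic to $U_{x_0}^{-1}U$, which is a $C^1$-map into $\U_2(H)$. The formula follows from \eqref{approx}.

Fix a regular value $r_0$. For regular $r$ we have, modulo $\Z$,
$$\xi\bigl(U|_{\tau^{-1}(r)}\bigr)\equiv\xi\bigl(U|_{\tau^{-1}(r_0)}\bigr)+\int_{\tau^{-1}[r_0,r]}U^*\Omega \ .$$
As $r$ goes once around the circle, the integral varies continuously from $0$ to $\spfl_3(D)$. So the left hand side takes all but finitely many values in $\R/\Z$, and comes arbitrarily close to $\frac12$. Now apply Theorem \ref{thm}.
\end{proof}

This covers fibrations over the circle as well as real-valued Morse functions. The proof applies to every $C^1$-map $U:X\to\U_2(H)$ with $\int_XU^*\Omega\ne0$. In that generality the constant $4\pi$ is optimal, as the family of concentric spheres in $SU(2)$ shows.

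\section{Applications}

\subsection{Families of elliptic operators}
Let $D_x$, $x\in S^1\times\Sigma$, be symmetric elliptic differential operators of order one on a fixed hermitian bundle over a closed Riemannian manifold $M$. Here $\Sigma$ is a closed connected oriented surface. Let the coefficients be smooth in all variables. The principal symbol may vary, so $dD$ is in general unbounded. Take $\chi$ with $\chi'\in C_c^\infty(\R)$, and put $u=e^{\pi i(\chi+1)}$.

The resolvents are $C^1$ in $x$ as operators from $L^2$ to $H^1$, hence also in $l^p$ for $p>\dim M$. So $(D_x+i)^{-k}$ is $C^1$ in $l^2$ for large $k$. Write $u(\lambda)-1=\phi(\lambda)(\lambda+i)^{-k}$ with $\phi\in C_c^\infty(\R)$. By the Helffer--Sj\"ostrand formula, $\phi(D_x)$ is $C^1$ in the operator norm. Hence $u(D_x)-1$ is $C^1$ in $l^2$, and the results of Section 1 apply.

In an orthonormal eigenbasis of $D_x$ with eigenvalues $\lambda_j$, the same formula gives $(du(D))_{jk}=u[\lambda_j,\lambda_k](dD)_{jk}$, where $u[\cdot,\cdot]$ is the divided difference. Area is bounded by Dirichlet energy. So for every Riemannian metric on $\Sigma$ and every $t\in S^1$
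$$\int_{\{t\}\times\Sigma}\ \sum_{j,k}\bigl|u[\lambda_j,\lambda_k]\bigr|^2\,\bigl|(d_\Sigma D)_{jk}\bigr|^2\ \ge\ 4\,I\bigl(\xi(u(D_t))\bigr) \ .$$
If $\spfl_3(D)\ne0$, the left hand side is at least $16\pi$ for some $t$. This number does not depend on $M$, on the bundle, on $\Sigma$ or on $\chi$.

\subsection{Hall conductivity and longitudinal conductivity}
Let $K$ be a $C^1$-map from $T^2=\R^2/2\pi\Z^2$ to the selfadjoint $N\times N$ matrices. It may be the Fourier transform of a translation invariant Hamiltonian on $\ell^2(\Z^2,\C^N)$. It may also be the Hamiltonian of a finite, arbitrarily disordered sample with twisted boundary conditions, in which case currents are measured through the two cuts. No spectral gap is assumed.

Fix a Fermi energy $E$ and a level broadening $\Gamma>0$. Put
$$J_a=\partial_aK\ ,\qquad G^\pm=(\ve-K\pm i\Gamma)^{-1}\ ,\qquad A=\frac{G^--G^+}{2\pi i} \ .$$
In units of $e^2/h$, the conductivity tensor at zero temperature is given by the Kubo--Bastin formula \cite{ba}
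$$\sigma_{ab}=\frac i{2\pi}\int_{-\infty}^E\int_{T^2}\Tr\bigl(J_aAJ_b\,\partial_\ve G^+-J_a\,\partial_\ve G^-J_bA\bigr)\,dk\,d\ve \ .$$
Let $\sigma^s$ be its symmetric part. The Hall conductivity is $\sigma_H=\frac12(\sigma_{12}-\sigma_{21})$. The longitudinal conductivity is $\sigma_L=\sqrt{\det\sigma^s}$, which equals $\sigma_{11}$ in the isotropic case.

\begin{theorem}\label{cond}
For all $K$, $E$ and $\Gamma$, and for $\theta\in[0,\pi]$,
$$\sigma_L\ge\frac{\sin^2\theta}\pi\qquad\mbox{if}\qquad\sigma_H\equiv\frac{\theta-\sin\theta\cos\theta}\pi\ \bmod\Z \ .$$
For no $\theta$ can the bound be increased, even if $N=2$.
\end{theorem}

\begin{proof}
By scaling we may take $\Gamma=1$. Let $U_\ve=(K-\ve-i)(K-\ve+i)^{-1}$ and $R=(1+(K-\ve)^2)^{-1}$. Then $A=R/\pi$ and $\partial_\ve(G^++G^-)=4R^2-2R$. Moreover
$$U^{-1}\partial_aU=2i(K-\ve-i)^{-1}J_a(K-\ve+i)^{-1}\ ,\qquad U^{-1}\partial_\ve U=-2iR \ .$$

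The symmetric part of the trace in the Kubo--Bastin formula is
$$-\pi i\,\partial_\ve\Tr J_aAJ_bA \ .$$
Therefore
$$\sigma^s_{ab}=\frac1{2\pi^2}\int_{T^2}\Tr J_aRJ_bR\,\Big|_{\ve=E}\,dk=\frac1{4\pi^2}\int_{T^2}\langle\partial_aU_E,\partial_bU_E\rangle\,dk \ .$$
The function $\sqrt{\det}$ is concave and homogeneous of degree one on non-negative $2\times2$ matrices. Hence $\sigma_L\ge\Area(U_E)/4\pi^2$.

For the antisymmetric part use an orthonormal eigenbasis of $K$. Let $R_j$ be the eigenvalues of $R$, and let $\omega_{jl}=\im\bigl((J_1)_{jl}(J_2)_{lj}\bigr)=-\omega_{lj}$. Then
\begin{align*}
\sigma_H&=\frac i{4\pi}\int_{-\infty}^E\int_{T^2}\Tr\,(J_1AJ_2-J_2AJ_1)(4R^2-2R)\,dk\,d\ve\\
&=-\frac2{\pi^2}\int_{-\infty}^E\int_{T^2}\sum_{j,l}R_j^2R_l\,\omega_{jl}\,dk\,d\ve \ .
\end{align*}
On the other hand, the $j$-th diagonal entry of $[U^{-1}\partial_1U,U^{-1}\partial_2U]$ is $-8i\sum_lR_jR_l\omega_{jl}$. So
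$$U^*\Omega(\partial_\ve,\partial_1,\partial_2)=-\frac2{\pi^2}\sum_{j,l}R_j^2R_l\,\omega_{jl} \ .$$
Near $\ve=-\infty$ the map $U$ is $C^1$ in $(1/\ve,k)$, and it equals $1$ at $1/\ve=0$. Hence $\sigma_H\equiv\xi(U_E)$ modulo $\Z$, and the inequality follows from Theorem \ref{thm}.

For optimality let $0<\theta<\pi$; the endpoints are covered by constant $K$. Let $\gamma=(\gamma_1,\gamma_2,\gamma_3)$ be the Pauli matrices, let $n:T^2\to S^2$ have degree $\pm1$, and set
$$K=E+\cot(\theta/2)\,\gamma\cdot n \ .$$
Then $U_E=\cos\theta-i\sin\theta\,\gamma\cdot n$. For one sign of the degree we have $\sigma_H\equiv v(\theta)$, while
$$\sigma_L\le\frac12\Tr\sigma^s=\frac{\sin^2\theta}{8\pi^2}\int_{T^2}|dn|^2 \ .$$
By cutting off a dilated inverse stereographic projection, we can bring the last integral arbitrarily close to $8\pi$.
\end{proof}

At fixed $\Gamma$ the Hall conductivity is continuous in $K$ and $E$. Any passage from one Hall plateau to another therefore meets a half-integer value of $\sigma_H$, and there $\sigma_L\ge1/\pi$. In physical units this is $e^2/\pi h$, the value computed for a single massless Dirac cone in \cite{fr}\cite{lfsg}. Within the present model it is thus a lower bound for all band structures and all $\Gamma$.

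We also have $v(\theta)\le\frac12\sin^3\theta$ on $[0,\frac\pi2]$. Indeed, $\frac12\sin^3\theta-v(\theta)$ vanishes at both ends, and its derivative $\sin^2\theta\,(\frac32\cos\theta-\frac2\pi)$ is first positive and then negative. So Theorem \ref{cond} bounds the deviation from quantization:
$$\dist(\sigma_H,\Z)\le\tfrac12(\pi\sigma_L)^{3/2} \ .$$

\subsection{Minimal surfaces and other compact groups}
For $t=0$ the proof of Lemma \ref{mono} does not use the orientation. Hence every non-zero stationary integral $2$-varifold in $U(N)$ has mass at least $4\pi$. In particular the equator of $SU(2)$ has least area among closed minimal surfaces in $U(N)$ of any genus. By the remark after Corollary \ref{barrier}, its area is also the min-max value for sweepouts on which $\Omega$ has non-zero integral.

The inequality of Proposition \ref{findim} also holds in every simply connected compact simple Lie group $G$, and there comparison geometry suffices. Normalize the metric so that the subgroup $SU(2)$ of a long root is the unit sphere, and let $\Omega(Y_1,Y_2,Y_3)=-\langle Y_1,[Y_2,Y_3]\rangle/4\pi^2$. Then $H_2(G,\Z)=0$, and this $SU(2)$ generates $H_3(G,\Z)$ \cite{bo}. Orthonormal pairs satisfy $|[Y_1,Y_2]|\le2$, so the sectional curvature is at most one. The injectivity radius is $\pi$ \cite{cr}.

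On the open ball of radius $\pi$ around $1$ let $f=2-2\cos\dist(1,\cdot)$. Then $|\nabla f|^2=f(4-f)$, and $\Hess f\ge(2-f)\langle\cdot,\cdot\rangle$ by Hessian comparison. It follows that
$$L_t\ge\bigl(|\nabla^\perp\log f|-|t|\bigr)^2\ge0 \ ,$$
where $\nabla^\perp$ denotes the component of the gradient normal to $e_1,e_2$. In the proof of Lemma \ref{mono}, multiply $Y$ by the further cutoff $\eta((4-f)/\ve)$. The additional term is bounded by a constant times $\|T\|(\{0<4-f<\ve\})$, which tends to zero. So $(1+t^2)\M(T)\ge4\pi$, and the minimization argument gives $\M(T)\ge I(\xi(T))$ as before.

Two things are not achieved here. We do not obtain the sharp constants in degrees five and higher, since Lemma \ref{point} is specific to surfaces. Nor do we claim a version for the trace per unit volume of an infinite disordered system: the proof needs a closed surface of unitaries on a fixed Hilbert space, and in Theorem \ref{cond} the map $K$ must be periodic, not merely periodic up to conjugation.

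\end{document}
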